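\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{propo}{Proposition}[section]
\newtheorem{rema}{Remark}[section]

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\proof}{\noindent{\em Proof.\ }}
\newcommand{\eproof}{\hspace*{\fill}\rule{1ex}{1.4ex}}

\begin{document}

\begin{center}
{\Large\bf Energy and charge transfer in non-equilibrium\\[1mm] conformal field theory from a single Ward identity}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.6cm}
\noindent
We give a short proof of the theorem of Bernard and Doyon on the steady state of two joined conformal reservoirs and on the joint large deviation function of energy and charge transfers. The two densities are combined into one field whose operator product expansion closes on itself. The Ward identity of this field on the thermal cylinder shows that its connected functions decay exponentially. The integral of the same identity is a first-order recursion for the cumulants, which is solved by a geometric series. All cumulants are obtained, for both measurement protocols, with a remainder that stays bounded in time.

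\section{Introduction}

Two critical one-dimensional systems which are thermalized separately and then joined exchange energy and charge at a constant rate. Within conformal field theory (CFT), Bernard and Doyon \cite{BD} determined the resulting steady state and the generating function of all large-time cumulants of the transfers. Following them, we call the latter the large deviation function.

The steady state is easily found, and the difficulty lies with the cumulants. In \cite{BD} the generating function is differentiated, the time integrals are extended to the whole line, and the theory is put back on a circle, where these integrals become zero modes that shift the temperature to complex values. For charge, a modular transformation completes the calculation. The argument is given as a sketch: the exponential clustering on which it rests, and its uniformity in the size of the circle, are left unproved.

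Other derivations are known. That of \cite{BD12} is brief but assumes the fluctuation relation. That of \cite{BD13} starts from pure transmission and assumes that transients are negligible and that certain infinite-volume limits exist; see also \cite{DHB,BD16,DM}. Hollands and Longo \cite{HL} obtained the steady state and the mean currents rigorously with operator algebras. For the fluctuations, the rigorous treatment known to us is that of Gaw\c{e}dzki and Koz{\l}owski \cite{GK1,GK2}. It concerns energy transfer from a smooth temperature profile at fixed real counting parameter, and uses conformal welding, Fredholm theory and the asymptotics of a non-local Riemann--Hilbert problem.

In the present paper we prove the result of \cite{BD}, for energy and charge at once, by writing one Ward identity and integrating it. The proof stays on the infinite line at real temperature. Its only inputs from CFT are three elementary properties of thermal correlation functions, and the clustering estimate comes out of the same identity.

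The tools have a history. The Ward identity is that of \cite{BPZ}, whose thermal forms appear in \cite{EO,Zhu}. Ward identities were used to generate the moments of the smeared stress tensor in \cite{FFR}, and in Gibbs states on a circle in \cite{FH}, where they lead to a non-linear flow equation. They were used to relate thermal cumulants in \cite{GM}. The role of the double pole in integrated chiral correlation functions is familiar from \cite{Dij}, and the combination $\lambda E+\nu Q$ is used in \cite{BD13}. What we add is that, for large-time transfers, these ingredients reduce to the scalar recursion (\ref{rec0}) and also supply the estimates which justify it.

The paper is organized as follows. Section \ref{sectresults} summarizes the results and Section \ref{sectcft} defines the Gibbs states. The steady state is obtained in Section \ref{sectness} and the large deviation function in Section \ref{sectldf}. Concluding comments are in Section \ref{sectdisc}. An appendix, not used in the proof, compares the Gibbs states on the line with finite-size traces.

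\section{Overview of results}\label{sectresults}

We set $\hbar$, $k_B$ and the velocity of excitations to $1$. The left and right halves of the line are prepared at inverse temperatures $\beta_{l,r}$ and chemical potentials $\mu_{l,r}$. They are then joined by a contact which transmits all chiral fields (no defect, or a topological one). Let $c$ be the central charge, and let $\kappa$ fix the normalization of the $u(1)$ current as in (\ref{alg}).

The state converges to
\[
\omega_{\rm stat}=\sigma_{\beta_l,\mu_l}\otimes\sigma_{\beta_r,\mu_r},
\]
where the two factors are Gibbs states for right and left movers (Proposition \ref{propness}). With $\lambda$ and $\nu$ conjugate to the energy and charge transferred, the large deviation function is (Proposition \ref{propldf})
\begin{align}
F(\lambda,\nu)&=f(\lambda,\nu;\beta_l,\mu_l)+f(-\lambda,-\nu;\beta_r,\mu_r),\label{F}\\
f(\lambda,\nu;\beta,\mu)&=\frac{c\pi}{12}\Big(\frac1{\beta-i\lambda}-\frac1\beta\Big)
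+\frac{\kappa(\beta\mu+i\nu)^2}{2(\beta-i\lambda)}-\frac{\kappa\beta\mu^2}{2}.\label{f}
\end{align}
As in \cite{BD}, $F$ is a generating function: the large-time limit is taken on each Taylor coefficient in $\lambda,\nu$. The formulas displayed in \cite{BD} are the case $\kappa=\pi$.\footnote{Rescaling the current changes $\kappa$, which is thus a choice of the unit of charge. The normalization $[j_m,j_n]=m\delta_{m+n,0}$ with charge $j_0$, also stated in \cite{BD}, corresponds to $\kappa=1/2\pi$. Keeping $\kappa$ arbitrary covers both.}

The mechanism is as follows. Let $C_n$ be the $n$th cumulant per unit length of the chiral density $\lambda\fh+\nu\fj$, so that $f=\sum_{n\ge1}i^nC_n/n!$. We will show that
\beq\label{rec0}
\beta\,C_{n+1}=(n+1)\,\lambda\,C_n+\kappa\nu^2\,\delta_{n,1}.
\eeq
The mean value $C_1$ then determines everything.

\section{Local fields and Gibbs states}\label{sectcft}

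Let $V=\bigoplus_{d\geq0}V_d$ be a vertex operator algebra of central charge $c$ with $V_0=\C\one$. Let $J\in V_1$ be a current whose modes satisfy
\beq\label{alg}
[L_m,J_n]=-nJ_{m+n},\qquad [J_m,J_n]=2\pi\kappa\,m\,\delta_{m+n,0}.
\eeq
For energy transfer alone, one may take $J=0$ and $\kappa=0$. The chiral energy and charge densities are $\fh=-L_{-2}\one/2\pi$ and $\fj=iJ/2\pi$.

\subsection{Gibbs states on the line}

Put $\gamma=2\pi/\beta$. As in \cite{BD}, the Gibbs state $\sigma_{\beta,0}$ on products of fields $v(z)$, $v\in V$, is the vacuum state of the plane transported by $y=e^{\gamma z}$. We use the following standard facts \cite{FHL,Zhu}. Vacuum correlation functions are rational and independent of the order of the fields, with poles only at coinciding points. Their polar parts are given by the operator product expansion (OPE), and the transported fields obey the same OPE in the coordinate $z$. Dilation invariance in $y$ becomes translation invariance in $z$. For the two densities, the transported fields are
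\beq\label{modes}
\fh(z)=\frac{\gamma^2}{2\pi}\Big(\frac c{24}-\sum_{m\in\Z}L_me^{-m\gamma z}\Big),\qquad
\fj(z)=\frac{i\gamma}{2\pi}\sum_{m\in\Z}J_me^{-m\gamma z},
\eeq
and the mode expansions converge when the fields are ordered by decreasing $\re z$.

A chemical potential is introduced by the usual gauge transformation \cite{Li,HL,GLM}:
\[
\sigma_{\beta,\mu}=\sigma_{\beta,0}\circ\alpha_\mu,\qquad
\alpha_\mu\big(v(z)\big)=\big(e^{-i\mu(zJ_0+J_1)}v\big)(z).
\]
This state is translation invariant by charge conservation. A field of charge $q$ acquires the factor $e^{\beta\mu q}$ under $z\mapsto z+i\beta$, which is the Kubo--Martin--Schwinger condition at chemical potential $\mu$ (see also Appendix \ref{app}). From (\ref{alg}),
\beq\label{shift}
\alpha_\mu(\fj)=\fj+\kappa\mu,\qquad \alpha_\mu(\fh)=\fh+\mu\fj+\tfrac12\kappa\mu^2.
\eeq

\subsection{One field for energy and charge}

Set $\fa=\lambda\fh+\nu\fj$ and $M_n(z_1,\ldots,z_n)=\sigma_{\beta,\mu}[\fa(z_1)\cdots\fa(z_n)]$, with $M_0=1$. These functions have three properties.

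\begin{itemize}
\item[(A)] $M_n$ is symmetric, translation invariant, meromorphic and $i\beta$-periodic in each variable. Its poles lie at $z_k-z_m\in i\beta\Z$, $k\ne m$.
\item[(B)] The polar parts are given by
\beq\label{ope}
\fa(z)\fa(z')\sim\frac{c\lambda^2}{8\pi^2(z-z')^4}-\frac{2\lambda\,\fa(z')+\kappa\nu^2}{2\pi(z-z')^2}-\frac{\lambda\,\p\fa(z')}{2\pi(z-z')}.
\eeq
\item[(C)] As $\re z\to\pm\infty$ with the other points fixed, $M_{n+1}(z,z_1,\ldots,z_n)$ tends to $\bar a\,M_n(z_1,\ldots,z_n)$ uniformly in $\im z$, where
\beq\label{mean}
\bar a=M_1=\lambda\Big(\frac{c\pi}{12\beta^2}+\frac{\kappa\mu^2}2\Big)+\nu\kappa\mu.
\eeq
\end{itemize}

Indeed, take first $\mu=0$. Then (A) was recalled above, and (B) is the sum of the $\fh\fh$, $\fh\fj$, $\fj\fh$ and $\fj\fj$ expansions. In (C), the field $\fa(z)$ stands next to the left or right vacuum. The zero modes $L_0,J_0$ and the growing modes in (\ref{modes}) annihilate this vacuum, so only the constant term survives.

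For general $\mu$, (\ref{shift}) gives $\alpha_\mu(\fa)=\fa'+\kappa(\nu\mu+\lambda\mu^2/2)$, where $\fa'=\lambda\fh+\nu'\fj$ and $\nu'=\nu+\lambda\mu$. Properties (A) and (C) follow. So does (B), because $2\lambda\,\alpha_\mu(\fa)+\kappa\nu^2=2\lambda\fa'+\kappa\nu'^2$.

\section{$S$-matrix and the non-equilibrium steady state}\label{sectness}

The construction and the argument of this section are those of \cite{BD}. They need nothing beyond translation invariance.

Right and left movers are $v_+(x)=v(x)\otimes\one$ and $v_-(x)=\one\otimes v(-x)$. A local observable is a linear combination of products of such fields, at distinct real points within each chirality. The joined system evolves by $U_t\,v_\pm(x)=v_\pm(x\mp t)$. This evolution preserves
\[
\sigma:=\sigma_{\beta_l,\mu_l}\otimes\sigma_{\beta_r,\mu_r}.
\]
Call $v_+(x)$ {\em incoming} if $x\le0$, and $v_-(x)$ incoming if $x\geq0$. Let $\Phi$ be the multiplicative involution which fixes the incoming fields and acts on the others by $v_\pm(x)\mapsto v_\mp(-x)$. It unfolds the left half-line into the first tensor factor and the right half-line into the second. The state and the evolution of the two separate halves, with reflection at the origin, are therefore
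\[
\omega_o=\sigma\circ\Phi,\qquad U^o_t=\Phi\,U_t\,\Phi.
\]

\begin{propo}\label{propness}
If all fields of a local observable $\zeta$ lie in $[-\ell,\ell]$, then for $t>\ell$,
\[
\omega_o[U_t\zeta]=\sigma[\zeta],\qquad U^o_{-t}U_t\zeta=\Phi\zeta.
\]
Hence the steady state $\omega_{\rm stat}=\lim_{t\to\infty}\omega_o\circ U_t$ and the scattering map ${\cal S}=\lim_{t\to\infty}U^o_{-t}U_t$ exist, with $\omega_{\rm stat}=\sigma=\omega_o\circ{\cal S}$ and ${\cal S}=\Phi$.
\end{propo}
\proof All fields of $U_t\zeta$ are incoming, so $\Phi U_t\zeta=U_t\zeta$. Apply $\sigma$ to this equality for the first formula, and $\Phi U_{-t}$ for the second. \eproof

\section{Energy and charge flow and its large deviation function}\label{sectldf}

\subsection{Definition of the generating function and statement}

Let $E$ and $Q$ be half the differences, right minus left, of the energies and of the charges of the two halves. Put $K=\lambda E+\nu Q$. Since $E$ and $Q$ commute, the joint generating function of \cite{BD} is the average of $e^{iK(t)}e^{-iK}$. It is taken in $\omega=\omega_o$ for the two-time von Neumann protocol starting at the contact time, and in $\omega=\omega_{\rm stat}$ for the indirect protocol.

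On the infinite line this operator is defined by its Dyson series. The difference $K(t)-K$ is $\int_0^tdx\,(\fa_+(-x)-\fa_-(x))$, and conjugation by $e^{isK}$ translates these fields by $s\lambda/2$. With a cutoff $b>0$ at the contact and $|\lambda|<b$, we thus set
\begin{align*}
{\cal Z}_t&=\sum_{n\geq0}i^n\int_{0<s_1<\cdots<s_n<1}ds\;\omega\big[D(s_1)\cdots D(s_n)\big],\\
D(s)&=\int_b^tdx\,\Big(\fa_+\big(-x+\tfrac{s\lambda}2\big)-\fa_-\big(x+\tfrac{s\lambda}2\big)\Big).
\end{align*}
For $\nu=0$ this is the ordered exponential of \cite{BD}. Write each integral over the simplex as $1/n!$ times an integral of the $s$-ordered product over the cube, and expand into connected parts. The exponential formula gives
\beq\label{cum}
\log{\cal Z}_t=\sum_{n\geq1}i^n\int_{0<s_1<\cdots<s_n<1}ds\;\omega\big[D(s_1)\cdots D(s_n)\big]_{\rm connected}.
\eeq
Since $D(s)$ vanishes at $\lambda=\nu=0$, only finitely many terms contribute to each Taylor coefficient.

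Coinciding points require a regularization. Let $G_n$ be the connected parts of the $M_n$, and for $0<\ep<\beta/n$ put
\[
G_n^\ep(x_1,\ldots,x_n)=G_n(x_1-i\ep,\ldots,x_n-in\ep).
\]
We treat two choices.
\begin{itemize}
\item[(i)] {\em Point splitting.} Each chiral connected function in (\ref{cum}) is replaced by $g_n=G_n^\ep$. This is how the regulator enters the calculation of \cite{BD}; see Remark \ref{remreg}.
\item[(ii)] {\em Smearing.} The fields in $D(s)$ are convolved with $\rho\in C_c^\infty(-b/2,b/2)$, where $\int\rho=1$. Operator products are, as usual, boundary values from $\im z_1>\cdots>\im z_n$. The connected functions are then $g_n=\lim_{\ep\to0^+}\rho^{\otimes n}*G^\ep_n$.\footnote{A holomorphic function of polynomial growth in a tube has a distributional boundary value, independent of the direction of approach in the cone \cite[Theorem 3.1.15]{Hor}. Boundary values therefore commute with the decomposition into connected parts. The growth bound is (\ref{decay}).}
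\end{itemize}

\begin{propo}\label{propldf}
(1) For both protocols and both regularizations, at each order in $\lambda,\nu$,
\[
\log{\cal Z}_t=t\,F(\lambda,\nu)+O(1)\qquad(t\to\infty),
\]
with $F$ given by (\ref{F}) and (\ref{f}). In particular, $\lim t^{-1}\log{\cal Z}_t$ exists and is independent of $b$, $\ep$ and $\rho$.\\
(2) The derivatives of $f$ are the one-point functions continued to shifted parameters:
\[
-i\p_\lambda f=\sigma_{\beta-i\lambda,\frac{\beta\mu+i\nu}{\beta-i\lambda}}[\fh(0)],\qquad
-i\p_\nu f=\sigma_{\beta-i\lambda,\frac{\beta\mu+i\nu}{\beta-i\lambda}}[\fj(0)].
\]
(3) The fluctuation relation holds:
\[
F\big(i(\beta_r-\beta_l)-\lambda,\;i(\beta_l\mu_l-\beta_r\mu_r)-\nu\big)=F(\lambda,\nu).
\]
\end{propo}

\subsection{Proof of the Proposition}

\paragraph{Step 1: the Ward identity.}
Define
\[
u(z)=\frac{\gamma}{e^{\gamma z}-1},\qquad
w=\frac{\kappa\nu^2}{2\pi}\,u'-\frac{c\lambda^2}{48\pi^2}\,u''',\qquad
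W_k=\frac{\lambda}{2\pi}\Big(2u'(z-z_k)-u(z-z_k)\,\p_k\Big),
\]
where $\p_k=\p/\p z_k$. The function $u$ is $i\beta$-periodic and has polar part $1/z$ at the origin. It tends to $0$ as $\re z\to+\infty$ and to $-\gamma$ as $\re z\to-\infty$.

For a finite set $S$ of indices, let $M(S)$ and $G(S)$ be the full and connected functions of the points $z_k$, $k\in S$. Then
\beq\label{wardM}
M(z,S)=\bar a\,M(S)+\sum_{k\in S}\Big(W_k\,M(S)+w(z-z_k)\,M(S\setminus k)\Big).
\eeq
Indeed, by (A) and (B) the difference of the two sides is entire and periodic in $z$. By (C) it is bounded and vanishes as $\re z\to+\infty$. It is therefore zero by Liouville's theorem.

Now $M(S)$ is the sum over partitions of $S$ of the products of $G$ over the blocks, and $W_k$ acts only on the block containing $k$. Hence
\[
\sum_{k\in S}W_kM(S)=\sum_{B\subset S}\Big(\sum_{k\in B}W_kG(B)\Big)M(S\setminus B).
\]
On the other hand, $M(z,S)=\sum_{B\subset S}G(z,B)M(S\setminus B)$. Comparing the two sides of (\ref{wardM}) by induction on $|S|$ gives $G_1=\bar a$ and, for $n\geq1$,
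\beq\label{ward}
G_{n+1}(z,z_1,\ldots,z_n)=\sum_{k=1}^nW_k\,G_n(z_1,\ldots,z_n)+\delta_{n,1}\,w(z-z_1).
\eeq

\paragraph{Step 2: exponential decay.}
Let $d(z_1,\ldots,z_n)=\max_k\re z_k-\min_k\re z_k$. Suppose that all differences $z_k-z_m$, $k\neq m$, are at distance at least $\delta\in(0,1]$ from $i\beta\Z$. We claim that for every $n$ and every multi-index $\alpha$ there are constants $C,p$ such that
\beq\label{decay}
|\p^\alpha G_n|\leq C\,\delta^{-p}\,e^{-\gamma d}.
\eeq
This is clear for $n=1$. To pass from $n$ to $n+1$, use symmetry to take for $z$ in (\ref{ward}) the point of largest real part. Then $u(z-z_k)$ and each of its derivatives are bounded by a constant times a power of $\delta^{-1}$ times $e^{-\gamma\re(z-z_k)}$. Since
\[
\re(z-z_k)+d(z_1,\ldots,z_n)\geq d(z,z_1,\ldots,z_n),
\]
the claim follows by differentiating (\ref{ward}). The constants are uniform for bounded $\lambda,\nu$. The bound therefore also holds for the coefficients of $G_n$, which is a homogeneous polynomial of degree $n$ in $\lambda,\nu$.

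\paragraph{Step 3: the recursion.}
For a translation invariant function $g$ on $\R^n$, let $\int'g$ be its integral over $x_1,\ldots,x_{n-1}$ at $x_n=0$. Set $C_n=\int'G_n^\ep$. This converges by (\ref{decay}), and $C_1=\bar a$.

To compute $C_{n+1}$, take $z$ real and $z_k=x_k-ik\ep$ in (\ref{ward}), and integrate over $z$ first. As $\sum_k\p_kG_n=0$, we may replace $u(z-z_k)$ by $u(z-z_k)-u(z-z_n)$ in $W_k$. The integrals needed are
\[
\int_\R u'(z-z_k)\,dz=\gamma,\qquad
\int_\R\big(u(z-z_k)-u(z-z_n)\big)\,dz=-\gamma\,(z_k-z_n),
\]
together with $\int_\R u'''(z-z_k)\,dz=0$. The second follows from the first by differentiation with respect to $z_k$ in the strip $-\beta<\im z_k<0$. Thus
\[
\beta\int_\R G_{n+1}\,dz=\lambda\sum_{k=1}^n\big(2+(z_k-z_n)\p_k\big)G_n+\kappa\nu^2\delta_{n,1}.
\]
Now integrate over $x_1,\ldots,x_{n-1}$. By integration by parts, each of the $n-1$ terms $(z_k-z_n)\p_kG_n$ with $k<n$ gives $-C_n$. Since $2n-(n-1)=n+1$, we obtain
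\[
\beta\,C_{n+1}=(n+1)\,\lambda\,C_n+\kappa\nu^2\delta_{n,1},
\]
which is (\ref{rec0}). In particular, $C_n$ is independent of $\ep$.

Multiply by $i^{n+1}/(n+1)!$ and sum over $n\geq1$. The series $f=\sum_{n\geq1}i^nC_n/n!$ satisfies $\beta(f-i\bar a)=i\lambda f-\kappa\nu^2/2$, so that
\beq\label{fsol}
f=\frac{i\beta\,\bar a-\kappa\nu^2/2}{\beta-i\lambda}.
\eeq
With the value (\ref{mean}) of $\bar a$, this is (\ref{f}).

\paragraph{Step 4: large times.}
In both regularizations, $g_n$ is smooth and translation invariant, and
\beq\label{gprop}
\p^\alpha g_n=O(e^{-\gamma d})\quad\mbox{for all }\alpha,\qquad \int'g_n=C_n.
\eeq
For (i) this is Steps 2 and 3. For (ii), note that $\p_\ep G_n^\ep=-i\sum_kk\,\p_kG_n^\ep$. Any derivative of $\rho^{\otimes n}*G_n^\ep$ in $x$ or $\ep$ can therefore be moved onto $\rho^{\otimes n}$. By (\ref{decay}) it is $O(\ep^{-p}e^{-\gamma d})$, with one and the same $p$ for all derivatives. Integrating repeatedly in $\ep$ removes the factor $\ep^{-p}$, so the limit $\ep\to0^+$ exists and obeys the bound in (\ref{gprop}). Convolution with $\rho^{\otimes n}$ preserves $\int'$, and dominated convergence gives $\int'g_n=C_n$.

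All fields in $D(s)$ are incoming, so $\omega_o$ and $\omega_{\rm stat}$ both reduce to $\sigma$ in (\ref{cum}). The two protocols thus agree at every $t$. Since $\sigma$ is a product state, connected functions mixing the two chiralities vanish. Writing $x=(x_1,\ldots,x_n)$ and $s=(s_1,\ldots,s_n)$, the integrand of (\ref{cum}) is
\beq\label{term}
\int_{[b,t]^n}dx\,\Big(g_n^l\big(-x+\tfrac\lambda2s\big)+(-1)^n\,g_n^r\big(-x-\tfrac\lambda2s\big)\Big),
\eeq
where $l,r$ refer to the parameters of the two reservoirs.

If $g$ is translation invariant and $O(e^{-\gamma d})$, integration over the overall position of the points gives
\[
\int_{[b,t]^n}g(-x)\,dx=\int'\max(t-b-d,\,0)\;g=t\int'g+O(1).
\]
Apply this to each term of the Taylor expansion of (\ref{term}) in the shifts $\pm\lambda s/2$. The terms of positive order contribute only $O(1)$, because $\int'\p^\alpha g_n=0$ for $\alpha\neq0$ (use $\p_n=-\sum_{k<n}\p_k$ for the last variable). The simplex has volume $1/n!$, so order by order
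\[
\log{\cal Z}_t=t\sum_{n\geq1}\frac{i^n}{n!}\big(C_n^l+(-1)^nC_n^r\big)+O(1).
\]
As $C_n$ is homogeneous of degree $n$ in $\lambda,\nu$, this proves (1).

Finally, (\ref{f}) can be written
\beq\label{P}
f=P(\beta-i\lambda,\beta\mu+i\nu)-P(\beta,\beta\mu),\qquad
P(\beta,\theta)=\frac1\beta\Big(\frac{c\pi}{12}+\frac{\kappa\theta^2}2\Big).
\eeq
By (\ref{mean}), $-\p_\beta P$ and $\p_\theta P$ are the averages of $\fh$ and $\fj$ at $\mu=\theta/\beta$. This gives (2). The substitution in (3) exchanges $(\beta_l-i\lambda,\beta_l\mu_l+i\nu)$ with $(\beta_r+i\lambda,\beta_r\mu_r-i\nu)$, and so leaves $F$ unchanged. \eproof

\begin{rema}\label{remreg}
The imaginary shifts in (i) must be made in the connected functions. The definition in \cite{BD}, read literally, makes them in the full functions before the logarithm is taken. Two fields which are not neighbours in a product are then further apart than two neighbours, and disconnected terms fail to cancel. In one chiral sector at $\nu=0$, the third order of the logarithm acquires the term $\frac{i^3}{6}(t-b)\,\bar a\int_{[b,t]^2}(G_2^{2\ep}-G_2^\ep)$, of size $t/\ep^2$. The calculation in \cite{BD} proceeds with connected functions that cluster, that is, with (i). Smearing has no such ambiguity, and the Proposition shows that it gives the same answer. The sign of the shifts is immaterial, since changing it amounts to relabelling the points.
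\end{rema}

\section{Conclusion and discussion}\label{sectdisc}

The large deviation function is determined by the one-point function and by the double and simple poles of (\ref{ope}). The fourth-order pole integrates to zero, so the central charge enters only through the mean energy density. The shift of the parameters to complex values and the fluctuation relation are read off from the answer rather than used to derive it.

Formula (\ref{fsol}) holds in any state with the properties (A), (B) and (C), whatever the value of $\bar a$, and unitarity plays no role in it. Like the theorem of \cite{BD}, our statement concerns all cumulants. It does not address the limit at fixed non-zero real $\lambda$, for which we refer to \cite{GK2}.

\appendix

\section{Gibbs states as limits of finite-size traces}\label{app}

At non-zero chemical potential, \cite{BD} evaluates averages as limits of traces on a circle of length $R$. We check here that this gives the functions $M_n$ of Section \ref{sectcft}.

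Let $H=\frac{2\pi}R(L_0-\frac c{24})$ and $N=J_0$ act on a $V$-module. Let $\langle\cdot\rangle$ be the normalized trace with weight $e^{-\beta H+\theta N}$, where $\theta=\beta\mu$, and let $Z_R$ be the partition function. For this comparison we assume the asymptotics which \cite{BD} draws from the modular transformation of characters: $R^{-1}\log Z_R\to P(\beta,\theta)$, locally uniformly in a complex neighbourhood of the given parameters.

On the circle, $\fa(z)=R^{-1}\sum_ka_ke^{ikz}$ with $k\in\frac{2\pi}R\Z$ and $a_0=\lambda H+\nu N$. Let $X=\fa(z_1)\cdots\fa(z_n)$, with
\[
\im z>\im z_1>\cdots>\im z_n>\im z-\re\beta.
\]
For $k\neq0$, cyclicity of the trace gives $\langle a_kX\rangle=\langle[a_k,X]\rangle/(1-e^{-\beta k})$. The commutators follow from (\ref{ope}) through $[a_k,\fa(z')]=-2\pi i\,{\rm Res}_{z=z'}\,e^{-ikz}\fa(z)\fa(z')$. Summing over $k$ yields Zhu's recursion \cite{Zhu}. It is (\ref{wardM}) with $u$ and $\bar aM(S)$ replaced by
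\[
u_R(z)=-\frac{2\pi i}R\sum_{k\neq0}\frac{e^{ikz}}{1-e^{-\beta k}},\qquad
\frac{\langle a_0X\rangle}R=\frac{{\cal D}\log Z_R}{R}\,\langle X\rangle+\frac{{\cal D}\langle X\rangle}R,
\]
where ${\cal D}=-\lambda\p_\beta+\nu\p_\theta$.

For $0<\im z<\re\beta$, the Riemann sum $u_R$ converges locally uniformly to a principal value integral, equal to $u+\gamma/2$. The constant $\gamma/2$ drops out of (\ref{wardM}) by translation invariance. Moreover, $R^{-1}{\cal D}\log Z_R\to{\cal D}P=\bar a$.

Suppose inductively that the functions of at most $n$ points converge locally uniformly in the complex variables $\beta,\theta,z_1,\ldots,z_n$. Then so do their derivatives, and $R^{-1}{\cal D}\langle X\rangle\to0$. Hence $\langle\fa(z)X\rangle$ converges in the same sense, and the limits obey (\ref{wardM}). This recursion determines them, so they are the $M_n$.

If the asymptotics of $Z_R$ holds with an effective central charge in $P$, as in non-unitary models, the limits still obey (\ref{wardM}) with $\bar a={\cal D}P$. Steps 1 to 4 then give Proposition \ref{propldf} with that effective central charge in (\ref{f}).

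\end{document}
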